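\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\def\vp{\varphi}
\newcommand{\rel}[1]{\mathsf{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EXS}{\ensuremath{\mathrm{EXPSPACE}}}
\newcommand{\TEXS}{\ensuremath{2\mathrm{EXPSPACE}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{Oid-Equivalence of Nonrecursive ILOG Programs Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

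\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We show that it is decidable whether two nonrecursive ILOG programs produce, on every database, the same output up to a renaming of the object identifiers they create. This solves a problem left open by Hull and Yoshikawa in 1991. Unlike earlier results, ours places no restriction on how identifiers are created or related to each other. The proof shows that equivalent programs are always related by isomorphisms which are described by a finite table and a linear order on the input. Furthermore, we determine the exact complexity: the problem is \TEXS-complete, and it is \EXS-complete for unions of object-creating conjunctive queries. The same procedure decides whether two injective quantifier-free interpretations have isomorphic outputs on all finite structures. Finally, we show that the problem for ILOG becomes undecidable with a single inequality, or with two keys on the input.
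\end{abstract}

\section{Introduction}
An object-creating query is a database query whose answer may contain new elements, called object identifiers or oids. The names of these elements carry no information. Two such queries are therefore regarded as equivalent, or \emph{oid-equivalent}, if on every database their answers differ only by a renaming of oids. This view goes back to Abiteboul and Kanellakis \cite{AK}. In the language ILOG of Hull and Yoshikawa \cite{HY90}, oids are Skolem terms in the heads of Datalog rules. The same mechanism is found in schema mappings \cite{FKPT} and in transformations of graph databases \cite{BGHMS}. Nonrecursive ILOG, without negation, is what one obtains by adding object creation to unions of conjunctive queries. \smallskip

Without oids, equivalence of such queries is decided by the homomorphism tests of Chandra and Merlin \cite{CM} and of Sagiv and Yannakakis \cite{SY}. Hull and Yoshikawa \cite{HY91} proved that equivalence of nonrecursive ILOG programs remains decidable when the Skolem terms in the two answers must be literally equal, and that recursion or negation leads to undecidability. For oid-equivalence, which they call obscured equivalence, they gave a decidable criterion under an assumption known as isolated oid creation, and they left the general case open. Bonifati, Nutt, Torlone and Van den Bussche \cite{BNTV}, who record the general case as a long-standing open question, proved NP-completeness for queries consisting of one rule with one occurrence of a function symbol. In a related setting, Boja\'nczyk and Klin \cite{BK} decide equivalence up to isomorphism for first order interpretations whose inputs and outputs have bounded tree-depth. Each of these results on equivalence up to isomorphism restricts the shape of the output. An ILOG program, however, can output an arbitrary graph on its oids. \smallskip

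The purpose of this paper is to solve the problem in full. We work with a slightly more general kind of transformation, which we simply call an interpretation, and which includes both nonrecursive ILOG programs and injective quantifier-free interpretations. The support of an output element is the set of input values from which it is built. Our first main result is that, if two interpretations have isomorphic outputs on every input, then the isomorphisms can be chosen to preserve supports. The proof replaces each input value by many twins and counts homomorphisms into the output. Duplication of values is already used in \cite{BNTV}, and the polynomial growth of such counts is used in \cite{BK,GNO}. The step which seems to be new is to sort tuples of output elements by the polynomial that counts their extensions. Together with Lov\'asz's theorem \cite{Lovasz}, this lets us add the supports to the output, one predicate at a time. \smallskip

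Our second main result is that equivalence is always witnessed by a finite table of bounded size. Here we follow the method of Bodirsky, Pinsker and Tsankov \cite{BPT} for making maps canonical by Ramsey theory, and we rely on a theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}. The existence of the table is a question about a permutation group, to which an algorithm of Babai, Luks and Seress \cite{BLS} applies. It follows that oid-equivalence is in \TEXS, and in \EXS\ for unions of object-creating conjunctive queries. We then show that both bounds are optimal. \smallskip

Finally, we show that the freedom to duplicate input values is essential. If it is taken away, by one inequality in a rule body or by two keys on an input relation, then oid-equivalence is undecidable.

\section{Preliminaries}
\begin{notation}
We write $[n]$ for $\{1,\dots,n\}$ and $\bar x$ for a finite tuple. Structures are relational, have finite signatures, and may be empty. We use the same letter for a structure and its domain. A fact of a structure is an atom $R(\bar a)$ which holds in it. Substructures are induced, and embeddings both preserve and reflect facts. We fix an infinite set of \emph{values}, and we treat other objects as values when convenient. Terms are built from values and variables by function symbols, which may have arity $0$. An \emph{oid} is a term without variables which is not a value. The \emph{support} $\supp(u)$ of a term $u$, or of a tuple of terms, is the set of values occurring in it. A map between sets of values acts on terms by substitution. A map $f$ between sets of terms is \emph{support preserving} if $\supp(f(u))=\supp(u)$ for all $u$.
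\end{notation}

\begin{defin}
A \emph{database} is a finite structure whose elements are values. Its relation symbols, which may have arity $0$, are the input symbols. A \emph{program} is a finite set of rules
$$H\leftarrow B_1,\dots,B_k,$$
where $H$ and the $B_i$ are atoms whose arguments are terms. We require that function symbols occur only in heads, that no head has an input symbol, and that every variable of a head occurs in the body of its rule. Some non-input symbols of positive arity are designated as output symbols.\footnote{An output fact of arity $0$ can be replaced by a unary fact about a new function symbol of arity $0$.} A program is \emph{nonrecursive} if its relation symbols can be ordered so that the head of each rule comes after all the symbols in its body. It is \emph{flat} if all bodies consist of input atoms.

The structure $P(D)$ has as facts the output facts derivable from the database $D$ by the program $P$. Its elements are the terms which are arguments of these facts. Two programs $P$ and $P'$ with the same input and output symbols are \emph{oid-equivalent} if for every $D$ there is an isomorphism $P(D)\to P'(D)$ which fixes values and sends oids to oids.
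\end{defin}

Flat programs are the unions of object-creating conjunctive queries in the sense of \cite{BNTV}, with values allowed in the rules. In the original syntax of ILOG the function symbols are implicit: the rule $R(*,\bar x)\leftarrow\beta$ stands for $R(f_R(\bar x),\bar x)\leftarrow\beta$. Thus our upper bounds apply to that syntax. The programs in our lower bounds can be rewritten in it by using one auxiliary relation for each function symbol.

\begin{obs}\label{example}
There need not be a natural isomorphism between the outputs of oid-equivalent programs. Consider two programs in which every rule has the body $U(x),U(y)$, and whose heads are
\begin{align*}
P:&\quad E(f(x,y),f(y,x)),\quad E(g(x,y),g(y,x)),\quad E(h(x),k(x)),\quad E(k(x),h(x));\\
P':&\quad E(f(x,y),g(x,y)),\quad E(g(x,y),f(x,y)),\quad E(h(x),h(x)),\quad E(k(x),k(x)).
\end{align*}
If $U$ has $n$ elements, then each output is a disjoint union of $n^2$ undirected edges and $2n$ loops. So the programs are oid-equivalent. A transposition of two values of $U$ reverses an edge of $P(D)$, but it reverses no edge of $P'(D)$. Hence no isomorphism commutes with it. This is why a linear order appears in Section~\ref{sec coherent}.
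\end{obs}

\begin{defin}
A \emph{conjunctive formula} is a formula $\exists\bar y\,\gamma(\bar x,\bar y)$, where $\gamma$ is a finite set of input atoms, read as a conjunction, whose arguments are exactly the variables $\bar x,\bar y$. Equality does not occur in $\gamma$. An \emph{interpretation} $I$ is a finite set of rules
$$R(t_1,\dots,t_r)\leftarrow\theta$$
satisfying the following.
\begin{enumerate}
\item $R$ is an output symbol or the special unary symbol $\rel{Dom}$, and the terms $t_i$ contain no values.
\item $\theta$ is a Boolean combination of conjunctive formulas and of equalities between variables.
\item Every free variable of $\theta$ occurs in the head.
\end{enumerate}
A rule produces from $D$ all instances of its head under assignments into $D$ which satisfy $\theta$. The elements of the structure $I(D)$ are the terms $u$ such that $\rel{Dom}(u)$ is produced. Its facts are the produced output facts all of whose arguments are elements. Two interpretations are \emph{equivalent} if $I(D)\cong I'(D)$ for every database $D$. Here the isomorphism is not required to fix anything. The \emph{width} of an interpretation is the greatest length of one of its rules, written as a string over a fixed alphabet.
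\end{defin}

An injective quantifier-free interpretation in the usual sense, with several components of arbitrary dimensions and without a quotient (see \cite{BK}), is a special case: one uses a function symbol for each component. Nonrecursive programs are reduced to interpretations as follows.

\begin{lemma}\label{unfold}
From two nonrecursive programs $P,P'$ of total length $\ell$ one can compute interpretations $I,I'$ with the following properties.
\begin{enumerate}
\item If $P$ and $P'$ are oid-equivalent, then $I$ and $I'$ are equivalent.
\item If for every $D$ there is a support preserving isomorphism $I(D)\to I'(D)$, then $P$ and $P'$ are oid-equivalent.
\end{enumerate}
The widths are at most $q$, where $q=2^{\ell^{O(1)}}$ in general and $q=\ell^{O(1)}$ for flat programs. The computation takes space $2^{q^{O(1)}}$.
\end{lemma}
\begin{proof}
We first make the programs flat. Starting from the rules with output heads, repeatedly unify a non-input body atom with the head of a fresh copy of a rule, and replace the atom by the body of that copy. Do this in all possible ways, and discard the results in which an input atom contains a function symbol. This does not change the output. A resulting rule has at most $\ell^\ell$ body atoms. Its head is derivable by the original program from its body, regarded as a database. The derivation has depth at most $\ell$, and each rule application multiplies the size of the largest term by at most $\ell$. So the length of the rule is $2^{\ell^{O(1)}}$.

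Next we remove the set $C$ of values which occur in the two programs. Translate an input fact by deleting its arguments from $C$ and recording them, with their positions, in the name of the relation symbol. This is a bijection between the old input facts and the facts of the new signature which avoid $C$. Replace each rule by all its instances in which some of the variables, possibly none, are replaced by members of $C$. Translate the body atoms as above, and replace each $c\in C$ in a head by a new function symbol $\hat c$ of arity $0$. For each $c\in C$, add a new output symbol $N_c$ and the rule with head $N_c(\hat c)$ and empty body. On a translated database, the new output is the old one with $c$ renamed to $\hat c$, together with the facts $N_c(\hat c)$, which force isomorphisms to fix $\hat c$. The new programs contain no values, so it suffices to test them on databases avoiding $C$. Hence they are oid-equivalent if and only if the old ones are.

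Lastly, for each rule $R(t_1,\dots,t_r)\leftarrow\beta$ and each $i$, add the rule $\rel{Dom}(t_i)\leftarrow\beta$. If $t_i$ is a variable, also add $\rel{Val}(t_i)\leftarrow\beta$, where $\rel{Val}$ is a new output symbol. In every rule, quantify existentially the variables which are not in the head. The resulting interpretations produce the outputs of the programs, with the values marked by $\rel{Val}$. This gives the first property. For the second, note that a value $a$ is the only marked element with support $\{a\}$.
\end{proof}

\section{Support preserving isomorphisms}\label{sec support}
We show that equivalent interpretations admit support preserving isomorphisms. The support of an element cannot be read off the output. For instance, in the output of $P'$ in Observation~\ref{example} there is an automorphism sending $f(a,a)$ to $f(a,b)$. The idea is to recover the missing information from the way the output grows when input values are duplicated. We will use the following theorem.

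\begin{thm}[Lov\'asz \cite{Lovasz}]\label{lovasz}
Two finite structures $M$ and $M'$ of the same signature are isomorphic if every finite structure has as many homomorphisms to $M$ as to $M'$.
\end{thm}

\begin{defin}
Let $K$ be a finite set. Put $\Omega=K\times\mathbb N$ and $\Omega_a=\{a\}\times\mathbb N$ for $a\in K$. Let $\Gamma$ be the group of permutations of $\Omega$ which preserve each $\Omega_a$. A set $B\subseteq\Omega$ is \emph{full} if it meets each $\Omega_a$. For finite $B$ we write
$$\#B=(|B\cap\Omega_a|)_{a\in K}.$$
A structure $M$ is \emph{$K$-symmetric} if its elements are terms of bounded size, built from values in $\Omega$ by finitely many function symbols, and every member of $\Gamma$ acts on it as an automorphism. By $M_B$ we mean the substructure on the elements with support contained in $B$.
\end{defin}

Note that $M_B$ is finite when $B$ is. For a finite set $U$, the group $\Gamma$ has finitely many orbits on $M^U$, since all the supports involved can be moved into one finite set.

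\begin{lemma}\label{polynomial}
Let $M$ be $K$-symmetric, and let $U$ and $S\subseteq\Omega$ be finite sets. Suppose that $Z\subseteq M^U$ is invariant under the pointwise stabilizer of $S$ in $\Gamma$. Then there is a unique polynomial $p\in\mathbb Q[x_a:a\in K]$ such that
$$|Z\cap (M_B)^U|=p(\#B)\quad\text{for every finite }B\supseteq S.$$
\end{lemma}
\begin{proof}
For finite $T\subseteq\Omega\setminus S$, consider the number of $h\in Z$ with $\supp(h)\setminus S=T$. This number is finite, and it is zero when $T$ is large. By invariance it depends only on $j=\#T$, so we may call it $c_j$. Writing $s=\#S$, the required polynomial is
$$p=\sum_j c_j\prod_{a\in K}\binom{x_a-s_a}{j_a}.$$
It is unique because it is prescribed on a translate of $\mathbb N^K$.
\end{proof}

\begin{lemma}\label{marking}
Let $M$ and $M'$ be $K$-symmetric, and suppose that $M_B\cong M'_B$ for every finite full $B$. Fix $a\in K$. Let $N$ and $N'$ be the expansions of $M$ and $M'$ by a unary relation which holds of the elements whose support is disjoint from $\Omega_a$. Then $N$ and $N'$ are $K$-symmetric, and $N_B\cong N'_B$ for every finite full $B$.
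\end{lemma}
\begin{proof}
The new relation is $\Gamma$-invariant, so the expansions are $K$-symmetric. A finite structure of the new signature is a pair $(F,U)$, where $F$ has the old signature and $U\subseteq F$. Fix such a pair.

Given $h\in M^U$, the set of homomorphisms $F\to M$ which extend $h$ is invariant under the pointwise stabilizer of $\supp(h)$. By Lemma~\ref{polynomial}, there is a polynomial $p_h$ such that, for every finite $B\supseteq\supp(h)$, exactly $p_h(\#B)$ homomorphisms $F\to M_B$ extend $h$. By uniqueness, $p_h$ depends only on the $\Gamma$-orbit of $h$. Define $p'_h$ for $h\in (M')^U$ in the same way. The set $\Pi$ of all the polynomials $p_h$ and $p'_h$ is finite. For $p\in\Pi$, Lemma~\ref{polynomial} with $S=\emptyset$ gives polynomials $z_p$ and $z'_p$ such that
$$z_p(\#B)=|\{h\in (M_B)^U:p_h=p\}|\quad\text{and}\quad z'_p(\#B)=|\{h\in (M'_B)^U:p'_h=p\}|$$
for all finite $B$, whether full or not.

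We claim that $z_p=z'_p$. Let $d$ be the product of the differences $p_1-p_2$ over all pairs of distinct members of $\Pi$. This is a nonzero polynomial. Suppose that $B$ is finite and full, with $d(\#B)\neq0$, and let $f:M_B\to M'_B$ be an isomorphism. For $h\in (M_B)^U$, composition with $f$ is a bijection between the extensions of $h$ and those of $f\circ h$. Therefore
$$p_h(\#B)=p'_{f\circ h}(\#B).$$
Distinct members of $\Pi$ take distinct values at $\#B$, so $p_h=p'_{f\circ h}$ as polynomials. Hence $z_p(\#B)=z'_p(\#B)$. We have shown that $d\cdot(z_p-z'_p)$ vanishes at every tuple of positive integers. It is thus the zero polynomial, and the claim follows.

A homomorphism $(F,U)\to N_B$ is a homomorphism $F\to M_B$ whose restriction $h$ to $U$ takes values in $M_{B\setminus\Omega_a}$. Sorting the restrictions by $p_h$, we see that the number of such homomorphisms is
$$\sum_{p\in\Pi}z_p\bigl(\#(B\setminus\Omega_a)\bigr)\cdot p(\#B).$$
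By the claim, the same number counts the homomorphisms $(F,U)\to N'_B$. Since $(F,U)$ was arbitrary, Theorem~\ref{lovasz} gives $N_B\cong N'_B$.
\end{proof}

\begin{thm}\label{locality}
If the interpretations $I$ and $I'$ are equivalent, then for every database $D$ there is a support preserving isomorphism $I(D)\to I'(D)$.
\end{thm}
\begin{proof}
Let $K$ be the domain of $D$ and let $\pi:\Omega\to K$ be the projection. For $B\subseteq\Omega$, let $D_B$ be the structure on $B$ in which $R(\bar b)$ holds if and only if $R(\pi\bar b)$ holds in $D$. If $B$ is full, then for every conjunctive formula $\vp$ and every tuple $\bar b$ from $B$ we have
$$D_B\models\vp(\bar b)\;\leftrightarrow\;D\models\vp(\pi\bar b).$$
Indeed, witnesses in $D_B$ can be projected, and witnesses in $D$ can be lifted arbitrarily. The definition of $I(D)$ makes sense for infinite inputs, so we may put $M=I(D_\Omega)$ and $M'=I'(D_\Omega)$. These structures are $K$-symmetric. Since the free variables of a rule occur in its head, the equivalence above gives
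$$M_B=I(D_B)\cong I'(D_B)=M'_B$$
for every finite full $B$.

Apply Lemma~\ref{marking} successively for all $a\in K$, and then take $B=K\times\{0\}$. We obtain an isomorphism $I(D_B)\to I'(D_B)$ which, for each $a$, preserves the property of having $(a,0)$ in the support, as well as its negation. So it is support preserving. It remains to note that $\pi$ is an isomorphism from $D_B$ to $D$.
\end{proof}

\section{Coherent families}\label{sec coherent}
Theorem~\ref{locality} provides a separate isomorphism for each database. We now replace all of these by one finite object. Throughout the section, $I$ and $I'$ are fixed interpretations of width at most $q$.

\subsection{Traces}
To describe the output over a set of values, one needs to know which conjunctive formulas hold of these values, with witnesses taken anywhere in the database. Expansions of this kind are familiar from the study of classes with forbidden homomorphisms \cite{CSS,HN}, and they have been combined with Ramsey theory in \cite{BMM}. Lemmas~\ref{amalgamation} and~\ref{locfin} are versions of known arguments, which we give in the form we need.

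\begin{defin}
A \emph{piece} of a conjunctive formula $\exists\bar y\,\gamma$ is a conjunctive formula whose atoms form a subset of $\gamma$, with any choice of which of its variables are free. Let $\Phi$ be the finite set of pieces of the conjunctive formulas occurring in $I$ or $I'$. Each member of $\Phi$ has at most $q$ atoms and at most $q$ variables.

For a database $D$ and a set $A\subseteq D$, the \emph{trace} $\tr(D,A)$ is the structure on $A$ with a relation
$$R_\vp=\{\bar a\text{ from }A: D\models\vp(\bar a)\}$$
for each $\vp\in\Phi$. Sentences give relations of arity $0$. For a trace $A$, we define $I[A]$ in the same way as $I(D)$, letting the variables of the heads range over $A$ and evaluating each conjunctive formula $\vp$ by $R_\vp$. We define $I'[A]$ likewise.
\end{defin}

\begin{obs}\label{restrict}
The free variables of a rule occur in its head. Therefore $I[\tr(D,A)]$ is the substructure of $I(D)$ on the elements with support contained in $A$. Similarly, an embedding $e:A\to B$ of traces maps $I[A]$ isomorphically onto the substructure of $I[B]$ on the elements with support contained in $e(A)$. Every element of $I(D)$, and the tuple of arguments of every fact of $I(D)$, has support of size at most $q$. The same holds for $I'$.
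\end{obs}

\begin{defin}
An \emph{ordered trace} is a trace with a strict linear order $<$. Let $L$ be the signature consisting of $<$ and the symbols $R_\vp$ of positive arity. For a set $\Theta\subseteq\Phi$ of sentences, let $\K_\Theta$ be the class of ordered traces whose true relations of arity $0$ are exactly those given by $\Theta$. We regard it as a class of $L$-structures, closed under isomorphism.

Given $\Theta$ and any finite $L$-structure $C$, we define a database $D(C,\Theta)$ whose domain includes $C$. For each fact $R_\vp(\bar c)$ of $C$, where $\vp$ is $\exists\bar y\,\gamma(\bar x,\bar y)$, it contains the facts $\gamma(\bar c,\bar b)$ for a tuple $\bar b$ of distinct new values. We do the same for each sentence in $\Theta$. These sets of facts are the \emph{blocks} of $D(C,\Theta)$.
\end{defin}

\begin{obs}\label{recognize}
A linearly ordered finite $L$-structure $C$ belongs to $\K_\Theta$ if and only if, ignoring the order, the trace $\tr(D(C,\Theta),C)$ agrees with $C$ and $\Theta$. For the nontrivial direction, suppose that $C$ and $\Theta$ come from a database $D$. The identity on $C$ extends, block by block, to a homomorphism $D(C,\Theta)\to D$. So every conjunctive formula true of a tuple from $C$ in $D(C,\Theta)$ is true of it in $D$. For the formulas in $\Phi$, the converse holds by construction.
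\end{obs}

\begin{lemma}\label{amalgamation}
The class $\K_\Theta$ is closed under substructures and has strong amalgamation. That is, if $A_1,A_2\in\K_\Theta$ agree on $A_0=A_1\cap A_2$, then both are substructures of one member of $\K_\Theta$.
\end{lemma}
\begin{proof}
Closure under substructures is clear. Let $A_i$ come from the database $D_i$. By renaming values, we may assume that the domains of $D_1$ and $D_2$ meet exactly in $A_0$. Let $D$ be the union of $D_1$ and $D_2$. The two orders have a common linear extension, so it suffices to show that $\tr(D,A_i)=\tr(D_i,A_i)$. By symmetry we take $i=1$.

Conjunctive formulas true in $D_1$ remain true in $D$. Conversely, let $\vp=\exists\bar y\,\gamma(\bar x,\bar y)$ be in $\Phi$, and let the assignment $h$ witness $D\models\vp(\bar a)$, where $\bar a$ is a possibly empty tuple from $A_1$. Let $\gamma_2$ consist of the atoms of $\gamma$ which $h$ does not send to facts of $D_1$. These are sent to facts of $D_2$. Let $\bar z$ list the variables of $\gamma_2$ which are sent into $A_0$, and let $\bar w$ list its other variables. The formula $\psi(\bar z)=\exists\bar w\,\gamma_2$ is in $\Phi$, and $D_2\models\psi(h\bar z)$. The two traces agree on $A_0$ and on sentences, so $D_1\models\psi(h\bar z)$. The variables $\bar w$ are sent outside $D_1$, and hence they occur neither in $\bar x$ nor in $\gamma\setminus\gamma_2$. We may therefore reassign them to witnesses for $\psi$ in $D_1$. This shows that $D_1\models\vp(\bar a)$.
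\end{proof}

\subsection{The Ramsey property}
\begin{defin}
A class $\K$ of finite ordered structures is \emph{Ramsey} if for all $A,B\in\K$ and $k\geq1$ there is $C\in\K$ with the following property. For every colouring of the embeddings $A\to C$ with $k$ colours, there is an embedding $g:B\to C$ such that the colour of $g\circ e$ is the same for all embeddings $e:A\to B$.

A structure is \emph{irreducible} if any two distinct elements occur together in a fact. A \emph{homomorphism-embedding} is a homomorphism which is an embedding on each irreducible substructure. Let $\mathcal R$ be the class of all finite $L$-structures in which $<$ is a strict linear order, and let $\K\subseteq\mathcal R$. A structure \emph{has a completion in $\K$} if it has a homomorphism-embedding to a member of $\K$. The class $\K$ is \emph{locally finite} if for each $C_0\in\mathcal R$ there is an $n$ such that a finite $L$-structure $C$ has a completion in $\K$ whenever:
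\begin{enumerate}
\item $C$ has a homomorphism-embedding to $C_0$;
\item every irreducible substructure of $C$ is in $\K$;
\item every substructure of $C$ with at most $n$ elements has a completion in $\K$.
\end{enumerate}
\end{defin}

The class $\mathcal R$ is Ramsey by the theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR} and of Abramson and Harrington \cite{AH}. The following is \cite[Theorem 2.11]{HN} applied to this class.

\begin{thm}[Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}]\label{hn}
Every locally finite subclass of $\mathcal R$ which is closed under isomorphism and substructures and has strong amalgamation is Ramsey.
\end{thm}

\begin{lemma}\label{locfin}
Every nonempty class $\K_\Theta$ is locally finite, and hence Ramsey.
\end{lemma}
\begin{proof}
Take $n=q(q+1)$, let $C$ satisfy the three conditions, and put $D=D(C,\Theta)$. Suppose that $D\models\vp(\bar c)$, where $\vp\in\Phi$ and the entries of $\bar c$ form a subset of $C$ on which $<$ is linear. We claim that $R_\vp(\bar c)$ holds in $C$, or that $\vp\in\Theta$ if $\vp$ is a sentence.

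The facts witnessing $\vp(\bar c)$ lie in at most $q$ blocks, and each block contains at most $q$ elements of $C$. Let $E$ be the substructure of $C$ on these elements and the entries of $\bar c$. Since $|E|\leq n$, there is a homomorphism-embedding $g$ from $E$ to some $E'\in\K_\Theta$. Let $E'$ come from the database $D'$. As $g$ preserves the facts which gave rise to the chosen blocks, and $D'$ satisfies $\Theta$, the map $g$ extends to a homomorphism from the union of these blocks to $D'$. Hence $D'\models\vp(g\bar c)$. If $\vp$ is a sentence, this means that $\vp\in\Theta$. Otherwise $R_\vp(g\bar c)$ holds in $E'$. The entries of $\bar c$ form an irreducible substructure, on which $g$ is an embedding, so $R_\vp(\bar c)$ holds in $C$. This proves the claim.

By the first condition, $<$ has no cycles in $C$. Extend it to a linear order, and let $C'$ be $\tr(D,C)$ with this order. By the claim for sentences, $C'\in\K_\Theta$. The identity is a homomorphism $C\to C'$ by the construction of $D$. An irreducible substructure of $C$ embeds in $C_0$, so $<$ is already linear on it. By the claim, it acquires no new facts in $C'$. Thus $C$ has a completion in $\K_\Theta$. The Ramsey property follows from Lemma~\ref{amalgamation} and Theorem~\ref{hn}.
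\end{proof}

\subsection{A finite criterion}
\begin{defin}
Let $\T$ be the finite set of ordered traces whose domain is $[m]$, with its usual order, for some $0\leq m\leq q$. A \emph{coherent family} is a family of support preserving isomorphisms
$$f_A:I[A]\to I'[A]\qquad(A\in\T)$$
such that $f_{A'}\circ e=e\circ f_A$ for every embedding $e:A\to A'$ between members of $\T$. Such embeddings respect the order and the relations of arity $0$.
\end{defin}

\begin{thm}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item $I$ and $I'$ are equivalent.
\item For every database $D$ there is a support preserving isomorphism $I(D)\to I'(D)$.
\item There is a coherent family.
\end{enumerate}
\end{thm}
\begin{proof}
The implication $1\Rightarrow2$ is Theorem~\ref{locality}.

We show $2\Rightarrow3$. There are no embeddings between traces with different sets $\Theta$, so we treat each nonempty class $\K_\Theta$ separately. Let $A_1,\dots,A_r$ be the members of $\T$ in this class, and let $k$ bound the number of isomorphisms $I[A_i]\to I'[A_i]$ for every $i$. Amalgamation over the empty set gives $B_0\in\K_\Theta$ into which all the $A_i$ embed. For $i=1,\dots,r$, let $B_i\in\K_\Theta$ be given by the Ramsey property for $A_i$, $B_{i-1}$ and $k$. By assumption and Observation~\ref{restrict}, there is a support preserving isomorphism $f:I[B_r]\to I'[B_r]$. Colour each embedding $e:A_i\to B_r$ by
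$$e^{-1}\circ f\circ e:I[A_i]\to I'[A_i].$$
By Observation~\ref{restrict} again, this is a well defined support preserving isomorphism. Applying the Ramsey property for $i=r,r-1,\dots,1$ in turn, we obtain an embedding $g:B_0\to B_r$ such that, for each $i$, the colour of $g\circ e$ is the same for all $e:A_i\to B_0$. Let $f_{A_i}$ be this colour. To check coherence, let $e:A_i\to A_j$ be an embedding. Choose an embedding $e':A_j\to B_0$ and put $h=g\circ e'$. Then
$$h\circ f_{A_j}\circ e=f\circ h\circ e=h\circ e\circ f_{A_i},$$
and we may cancel $h$, which is injective on terms.

We show $3\Rightarrow1$. Given a database $D$, order its domain arbitrarily. For each $S\subseteq D$ with $|S|\leq q$, there is a unique $A\in\T$ with an isomorphism $e_S$ onto the ordered trace $\tr(D,S)$. Put $f_S=e_S\circ f_A\circ e_S^{-1}$. This is a support preserving isomorphism between the substructures of $I(D)$ and $I'(D)$ on the elements with support contained in $S$. By coherence, $f_{S'}$ extends $f_S$ whenever $S\subseteq S'$. Define
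$$f(u)=f_{\supp(u)}(u).$$
Then $f$ is a bijection $I(D)\to I'(D)$ which extends every $f_S$. The arguments of any fact of $I(D)$ or $I'(D)$ are supported by a single set $S$ of size at most $q$. Hence $f$ and its inverse preserve facts.
\end{proof}

\section{The decision procedure}
Theorem~\ref{criterion} and Observation~\ref{recognize} already give decidability, since one can try all candidates for a coherent family. To obtain the optimal bound, we express the search as a stabilizer problem, as in Luks' treatment of graphs with bounded colour classes \cite{Luks}.

\begin{thm}[Babai, Luks and Seress \cite{BLS}]\label{bls}
Given generators of a permutation group and a set of points, generators of the pointwise stabilizer of the set can be computed in $\mathrm{NC}$, and hence in polylogarithmic space.
\end{thm}

\begin{thm}\label{upper}
Equivalence of interpretations of width at most $q$ is decidable in space $2^{q^{O(1)}}$.
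\end{thm}
\begin{proof}
Call a quantity \emph{small} if it is bounded by $2^{q^{O(1)}}$. The number of rules and the size of $\Phi$ are small. So is the number of possible facts of a trace with at most $q$ elements. Hence the members of $\T$ have small descriptions, and by Observation~\ref{recognize} they can be recognized in small space. For $A\in\T$, the structures $I[A]$ and $I'[A]$ have small descriptions and can be computed in small space. If they have different cardinalities for some $A$, we reject. Otherwise we identify both domains with $[m_A]$ by listing them lexicographically.

Let $G=\prod_{A\in\T}\Sym([m_A])$. We let $G$ act on the disjoint union $X$ of the following sets, in each of which we choose two points.
\begin{enumerate}
\item For each $A\in\T$, take the set of all structures on $[m_A]$ in the output signature, together with a labelling of their elements by subsets of $A$. An element $g\in G$ acts through $g_A$. The chosen points are $I[A]$ and $I'[A]$, labelled by supports.
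\item For each embedding $e:A\to A'$ between members of $\T$, take the set of all maps $\mu:[m_A]\to[m_{A'}]$, with the action $\mu\mapsto g_{A'}\circ\mu\circ g_A^{-1}$. The chosen points are the maps $I[A]\to I[A']$ and $I'[A]\to I'[A']$ induced by $e$.
\end{enumerate}
Write $\alpha_j$ and $\alpha'_j$ for the points chosen in the $j$-th set. The coherent families are exactly the elements $g\in G$ such that $g\alpha_j=\alpha'_j$ for all $j$.

Let $H$ be the group of permutations of $(X\times X)\sqcup\{+,-\}$ generated by $G\times G$, acting coordinatewise and fixing $+$ and $-$, and by the involution which exchanges the two coordinates and exchanges $+$ with $-$. The elements of $H$ which move $+$ are the maps $(x,x')\mapsto(g'x',gx)$ with $g,g'\in G$. Such a map fixes $(\alpha_j,\alpha'_j)$ if and only if $g\alpha_j=\alpha'_j$ and $g'\alpha'_j=\alpha_j$. As we may take $g'=g^{-1}$, a coherent family exists if and only if the pointwise stabilizer in $H$ of the pairs $(\alpha_j,\alpha'_j)$ moves $+$. This can be read off any set of generators of the stabilizer.

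The group $H$ is generated by the involution and by the transpositions in the individual factors of $G\times G$. Points and generators have small descriptions, and the image of a point under a generator can be computed in small space. So we have an instance of Theorem~\ref{bls} whose length is exponential in a small quantity, and each of its bits can be computed in small space. We run the polylogarithmic space algorithm and recompute each bit when it is needed. The total space is small.
\end{proof}

\begin{cor}\label{upper ilog}
Oid-equivalence is in \TEXS\ for nonrecursive programs and in \EXS\ for flat programs.
\end{cor}
\begin{proof}
By Theorem~\ref{locality}, two programs are oid-equivalent if and only if the interpretations given by Lemma~\ref{unfold} are equivalent. Now apply Theorem~\ref{upper}.
\end{proof}

\begin{cor}
It is decidable in exponential space whether two injective quantifier-free interpretations have isomorphic outputs on every finite structure.
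\end{cor}

\section{Lower bounds}
We now show that Corollary~\ref{upper ilog} is optimal. A nonrecursive program cannot follow a long path, but an isomorphism test on its output can. The reduction from connectivity to isomorphism by two marked copies of a graph is standard (cf.\ \cite{JKMT}). We add a rule which makes the two outputs equal whenever the input is malformed.

\begin{defin}
Let $Q$ be a program whose non-input symbols include a binary symbol $\rel{Edge}$, unary symbols $\rel{Src}$ and $\rel{Tgt}$, and a symbol $\rel{Bad}$ of arity $0$. A database is a \emph{witness} for $Q$ if $\rel{Bad}$ is not derivable from it, and some term in $\rel{Src}$ is joined to some term in $\rel{Tgt}$ by an undirected $\rel{Edge}$-path, possibly of length $0$.
\end{defin}

\begin{lemma}\label{connect}
From a nonrecursive program $Q$ as above, one can compute in polynomial time nonrecursive programs $P_0$ and $P_1$ whose outputs contain only oids, such that $P_0(D)\cong P_1(D)$ if and only if $D$ is not a witness for $Q$. If $Q$ is flat, then $P_0$ and $P_1$ can be taken to be flat.
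\end{lemma}
\begin{proof}
Let $o_0$ and $o_1$ be new unary function symbols. The program $P_i$ has new output symbols $E$, $S$ and $T$, and consists of $Q$ and the following rules, for $j=0,1$:
\begin{align*}
E(o_j(x),o_j(y))&\leftarrow\rel{Edge}(x,y), & S(o_0(x))&\leftarrow\rel{Src}(x),\\
T(o_j(x))&\leftarrow\rel{Tgt}(x),\rel{Bad}, & T(o_i(x))&\leftarrow\rel{Tgt}(x).
\end{align*}
If $\rel{Bad}$ is derivable, then the two outputs are equal. Suppose it is not. If no connected component meets both $\rel{Src}$ and $\rel{Tgt}$, then exchanging $o_0(u)$ with $o_1(u)$, for all $u$ in the components which meet $\rel{Tgt}$, carries $P_0(D)$ onto $P_1(D)$. If some component meets both, then an element of $S$ is connected to an element of $T$ in $P_0(D)$, but not in $P_1(D)$. When $Q$ is flat, unfolding the new rules gives flat programs of polynomial size.
\end{proof}

\begin{thm}\label{complete}
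Oid-equivalence is \TEXS-complete for nonrecursive programs and \EXS-complete for flat programs.
\end{thm}
\begin{proof}
Only hardness remains to be shown. We address the tape cells by tuples of bits, and by values carrying exponentially many bits, in the manner of Chaudhuri and Vardi \cite{CV}.

Consider a deterministic one-tape machine which, on a given input, uses fewer than $m-2$ cells. Here $m=2^{2^n}$ or $m=2^n$, and $n\geq2$ is polynomial in the length of the input. For an alphabet $\Sigma$ containing distinct letters $s,t,\$$ and a map $\delta:\Sigma^3\to\Sigma$, define $\nu:\Sigma^m\to\Sigma^m$ by
$$\nu(w)_0=\nu(w)_{m-1}=\$,\qquad \nu(w)_i=\delta(w_{i-1},w_i,w_{i+1})\quad(0<i<m-1).$$
Call $w$ \emph{accepting} if $\nu^k(w)_1=t$ for some $k\geq0$. By the usual coding of configurations, we can compute $\Sigma$ and $\delta$ in polynomial time so that $\delta(a,t,b)=t$ for all $a,b$, and the machine accepts if and only if $s^m$ is accepting. Indeed, let $s$ denote a cell which has never been visited, and let $\delta(\$,s,s)$ create the head. The machine begins by writing its input, and accepts by returning to cell $1$ and writing $t$. Since $t$ persists in cell $1$, a word $w$ is accepting if and only if $\nu(w)$ is.

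Deterministic space classes are closed under complement. By Lemma~\ref{connect}, it thus suffices to build a program $Q$ which has a witness if and only if $s^m$ is accepting.
\smallskip

Suppose first that $m=2^{2^n}$. The input symbols are $\rel{Bit}_0$ and $\rel{Bit}_1$ of arity $n+1$, a unary symbol $\rel{Init}$, and a binary symbol $\rel{C}_a$ for each $a\in\Sigma$. Let $0$ and $1$ be two values. For $b=0,1$ and $j<n$, with $\bar x$ of length $n$ in the first four rules and of length $j$ in the others, we include
\begin{align*}
\rel{Bad}&\leftarrow\rel{Bit}_0(p,\bar x),\rel{Bit}_1(p,\bar x),\\
\rel{All}^b_n(p,\bar x)&\leftarrow\rel{Bit}_b(p,\bar x),\\
\rel{Eq}_n(p,p',\bar x)&\leftarrow\rel{Bit}_b(p,\bar x),\rel{Bit}_b(p',\bar x),\\
\rel{Su}_n(p,p',\bar x)&\leftarrow\rel{Bit}_0(p,\bar x),\rel{Bit}_1(p',\bar x),\\
\rel{All}^b_j(p,\bar x)&\leftarrow\rel{All}^b_{j+1}(p,\bar x,0),\rel{All}^b_{j+1}(p,\bar x,1),\\
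\rel{Eq}_j(p,p',\bar x)&\leftarrow\rel{Eq}_{j+1}(p,p',\bar x,0),\rel{Eq}_{j+1}(p,p',\bar x,1),\\
\rel{Su}_j(p,p',\bar x)&\leftarrow\rel{Eq}_{j+1}(p,p',\bar x,0),\rel{Su}_{j+1}(p,p',\bar x,1),\\
\rel{Su}_j(p,p',\bar x)&\leftarrow\rel{Su}_{j+1}(p,p',\bar x,0),\rel{All}^1_{j+1}(p,\bar x,1),\rel{All}^0_{j+1}(p',\bar x,1).
\end{align*}
Write $\rel{First}$, $\rel{Last}$, $\rel{Eq}$ and $\rel{Su}$ for $\rel{All}^0_0$, $\rel{All}^1_0$, $\rel{Eq}_0$ and $\rel{Su}_0$. Call a value $p$ an \emph{address} if it has a bit at every position $\bar x\in\{0,1\}^n$. If $\rel{Bad}$ is not derivable, these bits, read in lexicographic order of positions, spell a number $|p|<m$. By downward induction on $j$, the four relations then hold exactly of the addresses with $|p|=0$, $|p|=m-1$, $|p|=|p'|$ and $|p|+1=|p'|$, respectively. The remaining rules, for $a,b,c\in\Sigma$, are
\begin{align*}
\rel{Bad}&\leftarrow\rel C_a(u,p),\rel C_b(u,p'),\rel{Eq}(p,p')\qquad(a\neq b),\\
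\rel{Bad}&\leftarrow\rel{Init}(u),\rel C_a(u,p)\qquad(a\neq s),\\
\rel{Src}(f(u))&\leftarrow\rel{Init}(u),\\
\rel{Tgt}(f(u))&\leftarrow\rel{First}(p),\rel{Su}(p,p'),\rel C_t(u,p'),\\
\rel{Edge}(f(u),g(u,v,p))&\leftarrow\rel{First}(p),\rel C_a(u,p),\rel C_{\$}(v,p),\\
\rel{Edge}(g(u,v,p),g(u,v,p'))&\leftarrow\rel{Su}(p,p'),\rel{Su}(p',p''),\\
&\qquad\rel C_a(u,p),\rel C_b(u,p'),\rel C_c(u,p''),\rel C_{\delta(a,b,c)}(v,p'),\\
\rel{Edge}(g(u,v,p),f(v))&\leftarrow\rel{Su}(p,p'),\rel{Last}(p'),\rel C_a(u,p'),\rel C_{\$}(v,p').
\end{align*}

Suppose that $\nu^k(s^m)_1=t$. Take one address for each number below $m$, and values $u_0,\dots,u_k$. Let $\rel{Init}$ hold only of $u_0$, and let $\rel C_a(u_i,p)$ hold when $\nu^i(s^m)_{|p|}=a$. Then $\rel{Bad}$ is not derivable, and $f(u_i)$ is joined to $f(u_{i+1})$ through the terms $g(u_i,u_{i+1},p)$. So this database is a witness.

Conversely, take any witness. Since $\rel{Bad}$ is not derivable, each value $u$ determines a partial word $w^u$, with $w^u_{|p|}=a$ whenever $p$ is an address and $\rel C_a(u,p)$ holds. Choose a simple path from $\rel{Src}$ to $\rel{Tgt}$, and let $f(u_0),\dots,f(u_k)$ be its vertices of the form $f(u)$, in order. By the second rule above, $k\geq1$. The segment between $f(u_i)$ and $f(u_{i+1})$ runs through terms $g(u,v,p)$ for one fixed pair $(u,v)$, where $\{u,v\}=\{u_i,u_{i+1}\}$ and so $u\neq v$. Next to $f(u)$ we have $|p|=0$, next to $f(v)$ we have $|p|=m-2$, and each step changes $|p|$ by one. Hence, for every $1\leq j\leq m-2$, the segment uses an edge between addresses numbered $j-1$ and $j$. The bodies of the rules for these edges, and for the two end edges, show that $w^u$ and $w^v$ are total and that $w^v=\nu(w^u)$. Thus $w^{u_i}$ is accepting if and only if $w^{u_{i+1}}$ is. Now $w^{u_k}_1=t$, and $w^{u_0}=s^m$ by the second rule. So $s^m$ is accepting.
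\smallskip

Suppose now that $m=2^n$. We keep only the second group of rules, and let $p$, $p'$ and $p''$ be $n$-tuples of variables. The addresses are the tuples in $\{0,1\}^n$. We eliminate the atoms $\rel{First}(p)$, $\rel{Last}(p)$ and $\rel{Eq}(p,p')$ by unifying $p$ with $(0,\dots,0)$, with $(1,\dots,1)$ and with $p'$, respectively. We eliminate $\rel{Su}(p,p')$ by unifying $(p,p')$ with each of the $n$ patterns
$$\bigl((\bar x,0,1,\dots,1),\,(\bar x,1,0,\dots,0)\bigr).$$
Each rule yields at most $n^2$ flat rules. If one of two tuples matching such a pattern is an address, then so is the other. Hence a path starting in $\rel{Src}$ meets only terms $g(u,v,p)$ in which $p$ is an address, and the argument above applies unchanged.
\end{proof}

\section{On Inequalities and Keys}
The proof of Theorem~\ref{locality} uses the fact that duplicating values produces a legal input and does not affect conjunctive formulas. Interpretations may compare the variables of a head, but they cannot compare quantified variables. In this section, we show that decidability fails as soon as duplication can be detected or forbidden. Recall that a column of a relation is a \emph{key} if distinct tuples of the relation differ in that column.

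\begin{thm}\label{undecidable}
Oid-equivalence is undecidable in each of the following settings:
\begin{enumerate}
\item for nonrecursive programs, each of which may contain one atom $x\neq y$ in one rule body;
\item for flat programs, over the databases in which each column of one binary relation is a key.
\end{enumerate}
\end{thm}
\begin{proof}
It is undecidable whether a deterministic two-counter machine halts when started with both counters at zero \cite{Minsky}. Given such a machine, we build a program $Q$ with a unary input symbol $\rel{Zero}$ and a binary input symbol $\rel{Next}$. It has a binary function symbol $c_i$ for each state $i$, and the rules
\begin{align*}
\rel{Num}(x)&\leftarrow\rel{Zero}(x), & \rel{Num}(y)&\leftarrow\rel{Next}(x,y),\\
\rel{Src}(c_{\mathrm{start}}(z,z))&\leftarrow\rel{Zero}(z), & \rel{Tgt}(c_{\mathrm{halt}}(x,y))&\leftarrow\rel{Num}(x),\rel{Num}(y),\\
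\rel{Sib}(y,y')&\leftarrow\rel{Next}(x,y),\rel{Next}(x,y'), & \rel{Sib}(x,x')&\leftarrow\rel{Next}(x,y),\rel{Next}(x',y),\\
\rel{Bad}&\leftarrow\rel{Next}(x,y),\rel{Zero}(y), & \rel{Bad}&\leftarrow\rel{Sib}(x,y),\,x\neq y.
\end{align*}
If state $i$ increments the first counter and goes to state $j$, we add
$$\rel{Edge}(c_i(x,y),c_j(x',y))\leftarrow\rel{Next}(x,x'),\rel{Num}(y).$$
If state $i$ goes to $j$ when the first counter is zero, and otherwise decrements it and goes to $k$, we add
\begin{align*}
\rel{Edge}(c_i(x,y),c_j(x,y))&\leftarrow\rel{Zero}(x),\rel{Num}(y),\\
\rel{Edge}(c_i(x,y),c_k(x',y))&\leftarrow\rel{Next}(x',x),\rel{Num}(y).
\end{align*}
The second counter is treated symmetrically. If the machine halts, then a long enough initial segment of $\mathbb N$ is a witness for $Q$.

Conversely, take any witness. The relation $\rel{Next}$ is a partial injection, and no element of $\rel{Zero}$ has a predecessor. So each term has at most one outgoing edge, and the terms in $\rel{Tgt}$ have none. Consequently, one end of an edge has a directed path to $\rel{Tgt}$ if and only if the other does. It follows that there is a directed path to $\rel{Tgt}$ from some $c_{\mathrm{start}}(z,z)$ with $z$ in $\rel{Zero}$. Let $z=z_0,z_1,\dots$ be the successive images of $z$ under $\rel{Next}$. These are distinct, only $z_0$ is in $\rel{Zero}$, and $z_l$ is the only predecessor of $z_{l+1}$. Reading $z_l$ as the number $l$, the directed path is a halting run.

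The proof of Lemma~\ref{connect} does not depend on how the relations of $Q$ are defined. It therefore gives two programs which are oid-equivalent if and only if the machine does not halt. This proves the first statement. For the second, declare both columns of $\rel{Next}$ to be keys. The three rules involving $\rel{Sib}$ then have no effect on the output. We delete them and unfold the remaining rules.
\end{proof}

\begin{question}
What is the complexity of oid-equivalence for flat programs with a single rule? It is NP-complete when the head has one occurrence of a function symbol \cite{BNTV}, and it is in \EXS\ for arbitrary heads by Corollary~\ref{upper ilog}. The proof of Theorem~\ref{complete} uses many rules.
\end{question}

\begin{question}
Does equivalence of interpretations remain decidable when the output is divided by the equivalence relation generated by one of its binary relations? An element of such a quotient need not have a support of bounded size, so the argument of Section~\ref{sec support} does not apply.
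\end{question}

\end{document}
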